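\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{Lifshitz tails of cold atoms in weak optical speckles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low-energy tail of the density of states in a weak speckle potential is
derived in two and three dimensions, for an arbitrary aperture. For red
detuning the Gaussian tail ends much earlier than expected and gives way to a
nearly flat tail, produced by a single bright mode of the light. For blue
detuning the tail is described by a scaling function. The leading exponents,
with their coefficients, are proved by matching upper and lower bounds.
\end{abstract}

\section{Introduction}

Optical speckles are the usual source of disorder in experiments with cold
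atoms, including those on three-dimensional Anderson localization
\cite{Kondov,Jen}. The lowest states in such a potential reside in rare
fluctuations of the light intensity, and they form the Lifshitz tail of the
density of states $\nu(\epsilon)$. Shapiro \cite{Shapiro} discussed this tail
for weak disorder, when the strength $V_0$ of the potential is far below the
correlation energy $E_0$. He argued that a weakly bound atom averages the
potential over many grains, so that the tail should be that of a Gaussian
potential \cite{HL,ZL}:
\begin{equation}
\ln\nu(\epsilon)\propto-\left(|\epsilon|/E_t\right)^{2-d/2},\qquad
E_t=(V_0^4/E_0^d)^{1/(4-d)},\label{old}
\end{equation}
with $\epsilon$ counted from the average potential. This law was expected to
hold up to $|\epsilon|\sim E_0$ for red detuning, and for $|\epsilon|\ll V_0$
for blue detuning. The estimate leaves out the long-range correlations of a
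$3d$ speckle, and the review lists the density of states in that potential as
an open problem.

Several related cases have been studied. Both detunings were treated in $1d$ in
\cite{Falco}. Strong speckles are accessible by semiclassical methods
\cite{Trappe,Prat}, and a lattice model with uncorrelated sites was considered
in \cite{Pasek}. The work closest to ours is that of Falco and Fedorenko
\cite{FF}. They extended the replica instanton method of \cite{LN} to
blue-detuned speckles in $d$ dimensions, replacing the field correlator by a
regularized $\delta$-function. Rigorous results exist for squares of alloy-type
potentials \cite{KR}, and for Gaussian potentials with white-noise correlations
\cite{Mats,HsuL} or with correlations $r^{-\sigma}$, $\sigma<2$ \cite{Mats}. A
$3d$ speckle is not Gaussian, and it has $\sigma=2$. We know of no earlier
determination of the tail for a weak red-detuned speckle in $2d$ or $3d$, or for
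a weak monochromatic $3d$ speckle of either sign.

Here these tails are found, to leading order in the exponent. The Gaussian part
of the tail is a simple exponential in both dimensions, whereas (\ref{old})
gives the power $1/2$ in $3d$. For red detuning this part ends already at
$|\epsilon|\sim V_0/\ln(E_0/V_0)$. From there up to $E_0$ the exponent depends
on the energy only logarithmically, and states are far more abundant than
(\ref{old}) predicts. For blue detuning we obtain the exponent for all ratios
$|\epsilon|/V_0<1$ in the tail.

Section 2 describes the model, gives a qualitative picture and states the
results. Section 3 collects the statistical properties of the light that are
needed later. Section 4 deals with the binding of an atom by one mode of the
light. The tails for red and blue detuning are derived in Sections 5 and 6, and
Section 7 contains concluding remarks.

\section{Speckle potentials and their tails}

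\subsection{The model}

Lengths are measured in units of $R_0=\lambda/2\pi$, where $\lambda$ is the
wavelength of the light, and energies in units of $E_0=\hbar^2/2mR_0^2$. The
light field $\psi$ is a circular complex Gaussian field \cite{Goodman}, with
\begin{equation}
\overline{\psi(\br)\psi^*(\br')}=\int d\bk\,w(\bk)\,e^{i\bk\cdot(\br-\br')},
\qquad\int d\bk\,w(\bk)=1 .\label{corr}
\end{equation}
For $d=2$ the vector $\bk$ runs over the unit disc. For $d=3$ it runs over the
unit sphere, because the light is monochromatic. In both cases $d\bk$ is the
element of area. The aperture function $w\ge0$ is any fixed bounded measurable
function, and $w_m$ denotes its essential supremum. A constant $w$ on the sphere
gives the ergodic cavity of \cite{Kuhn}, while a $w$ supported on a cap gives the
anisotropic speckle of a single diffuser.

The Hamiltonian, with the average potential subtracted, is
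\begin{equation}
H=-\nabla^2\mp\eta\,U(\br),\qquad U=|\psi|^2-1,\qquad\eta=V_0/E_0 .
\end{equation}
Throughout, the upper sign refers to red detuning and the lower sign to blue.
Let $n_\ell(\epsilon)$ be the number of levels not exceeding $\epsilon$ in a cube
of side $\ell$ with hard walls. We study the integrated density of states
\cite{PF},
\[
N(\epsilon)=\lim_{\ell\to\infty}\ell^{-d}\,\overline{n_\ell(\epsilon)},
\]
at energies $\epsilon=-\kappa^2<0$.

\subsection{Qualitative discussion}

The following estimates are only a guide, and the derivations do not use them.
A state of energy $-\kappa^2$ extends over a distance $1/\kappa$. In $2d$ such a
region holds about $\kappa^{-2}$ independent modes of the light. The same number
applies in $3d$, since a solution of the Helmholtz equation is determined by data
on a surface. To bind the atom, all these modes can change their intensity
together, by a fraction $|\epsilon|/\eta$. The cost of this collective
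fluctuation, i.e.\ minus the logarithm of its probability, is
$\kappa^{-2}(\epsilon/\eta)^2=|\epsilon|/\eta^2$.

For red detuning there is a second way. One mode can be brighter than average by
a large factor $n$, at a cost $n$. In $2d$ this is a bright spot, of some radius
$\rho_0$ and integrated strength $\sim\eta n$. A shallow planar well always
binds, with $\ln(1/\kappa\rho_0)\sim1/\eta n$. Thus the cost is only
$\sim1/[\eta\ln(1/\kappa\rho_0)]$. In $3d$ the bright mode is a beam, which acts
as a planar well for the transverse motion. The beam must stay collimated over the
length $1/\kappa$, so diffraction requires $\rho_0\sim\kappa^{-1/2}$, and the
logarithm is halved. In both dimensions the bright mode becomes the cheaper
option at $|\epsilon|\sim\eta/\ln(1/\eta)$.

Competition between many small terms and one large term is familiar for sums of
random variables \cite{Nagaev}. It is also known that a Gaussian field with a
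large prescribed norm condenses into its leading mode \cite{MC,MMB}. In our
problem the modes depend on the atomic wave function, which must be optimized as
well. The main task is to show that no other fluctuation, of any shape or size,
does better than the two just described.

\subsection{Results}

All atomic wave functions are taken real. We write $\|\cdot\|$ for the $L^2$ norm
and
\[
\|\phi\|_\kappa^2=\|\nabla\phi\|^2+\kappa^2\|\phi\|^2,\qquad
\|f\|_H^2=\|\nabla f\|^2+\|f\|^2 .
\]
The letter $f$ is reserved for smooth profiles of compact support, unless stated
otherwise.

Three quantities enter the results. Let $\Pi_\bk$ be the plane of motion for
$d=2$, and the plane orthogonal to $\bk$ for $d=3$. For $\bx\in\Pi_\bk$ put
\begin{equation}
a_f(\bk,\bx)=(2\pi)^2w(\bk)\times
\begin{cases}f^2(\bx),&d=2,\\ \int f^2(\bx+t\bk)\,dt,&d=3,\end{cases}
\end{equation}
and denote the integral over the phase space of light rays by
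\[
\langle A\rangle=\int d\bk\int_{\Pi_\bk}\frac{d^2x}{(2\pi)^2}\,A(\bk,\bx).
\]
Then $\langle a_f\rangle=\|f\|^2$ and, with ${\bf n}=(\br-\br')/|\br-\br'|$,
\begin{equation}
\langle a_f^2\rangle=
\begin{cases}
(2\pi)^2\int w^2d\bk\int f^4d\br,&d=2,\\[4pt]
8\pi^2\displaystyle\iint d\br\,d\br'\,f^2(\br)f^2(\br')\,
\frac{w^2({\bf n})}{|\br-\br'|^2},&d=3.
\end{cases}\label{a2}
\end{equation}
The first quantity is the constant
\begin{equation}
G=\sup\{\langle a_f^2\rangle:\ \|f\|=\|\nabla f\|=1\}.
\end{equation}
It is finite by the Gagliardo--Nirenberg inequality in $2d$ and by Hardy's
inequality in $3d$. Rescaling $f$ shows that
\begin{equation}
\langle a_f^2\rangle\le G\|f\|^2\|\nabla f\|^2\le\tfrac14G\|f\|_H^4,\label{GN}
\end{equation}
and that $G/4$ is the best constant on the right.

The second quantity measures how well a single mode can bind. A mode is a field
\[
h_g(\br)=\int d\bk\,w(\bk)g(\bk)e^{i\bk\cdot\br},\qquad
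\|g\|_w^2=\int d\bk\,w|g|^2,
\]
and we define
\begin{equation}
\Lambda(\kappa)=\sup\{\|\phi h_g\|^2:\ \|g\|_w=1,\ \|\phi\|_\kappa=1\}.
\end{equation}
The third is a function of $s\in(0,1)$. With
\[
\Psi_f(\theta)=\langle\theta a_f-\ln(1+\theta a_f)\rangle,\qquad
I_f(u)=\sup_{\theta\ge0}\,[\theta u-\Psi_f(\theta)],
\]
it is given by
\begin{equation}
F(s)=\inf\left\{\frac{I_f(u)}{u-s}:\ s<u<1,\ \|f\|=\|\nabla f\|=1\right\}.\label{F}
\end{equation}

We consider the limit $\eta\to0$, with $\epsilon$ depending on $\eta$ in any way
such that
\begin{equation}
\frac{|\epsilon|}{\eta^2\ln(1/\eta)}\to\infty .\label{range}
\end{equation}
The sign $\simeq$ means that the ratio of the two sides tends to one. The results
are as follows.

\medskip
\textit{(i) Red detuning.} In the whole range (\ref{range}),
\begin{equation}
-\ln N(\epsilon)\simeq\min\{S_c,S_b\},\qquad
S_c=\frac{2|\epsilon|}{G\eta^2},\qquad S_b=\frac1{\eta\Lambda(\kappa)} .\label{red}
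\end{equation}

\textit{(ii) The single mode.}
\begin{equation}
\Lambda(\kappa)\simeq\frac{2\pi w_m}{d-1}\ln\frac1\kappa\quad(\kappa\to0),\qquad
\Lambda(\kappa)\simeq\frac1{\kappa^2}\quad(\kappa\to\infty).\label{Lam}
\end{equation}

\textit{(iii) Blue detuning.} If (\ref{range}) holds and $|\epsilon|/\eta$ stays
below a constant smaller than one, then
\begin{equation}
-\ln N(\epsilon)\simeq\frac1\eta\,F\!\left(\frac{|\epsilon|}{\eta}\right).\label{blue}
\end{equation}
The function $F$ is continuous, $F(s)\simeq2s/G$ for $s\to0$, and $F(s)\to\infty$
for $s\to1$.

\medskip
The condition (\ref{range}) cannot be replaced by
$|\epsilon|\ge c\,\eta^2\ln(1/\eta)$ with a small constant $c$ (Sec.~3.4).
Restoring the units, (i) and (ii) give for red detuning
\begin{equation}
-\ln N(\epsilon)\simeq
\begin{cases}
\dfrac{2E_0|\epsilon|}{GV_0^2},&\dfrac{V_0^2}{E_0}\ln\dfrac{E_0}{V_0}\ll|\epsilon|\le E_*,\\[12pt]
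\dfrac{(d-1)E_0}{\pi w_mV_0\ln(E_0/|\epsilon|)},&E_*\le|\epsilon|\ll E_0,\\[12pt]
|\epsilon|/V_0,&|\epsilon|\gg E_0,
\end{cases}\label{three}
\end{equation}
where
\begin{equation}
E_*=\frac{(d-1)G}{2\pi w_m}\,\frac{V_0}{\ln(E_0/V_0)} .
\end{equation}
For $|\epsilon|=xE_*$ the exponent is proportional to $\min\{x,1\}$, so the change
of regime is a sharp kink. The last line of (\ref{three}) is the Rayleigh tail
anticipated in \cite{Shapiro}.

Two examples are instructive. For a uniformly filled disc, $w_m=1/\pi$ and
$G=8\pi/N_T$, where $N_T\approx11.70$ is the squared norm of the Townes profile
\cite{Wein}. The first two lines of (\ref{three}) are then $0.93|\epsilon|/\eta^2$
and $1/[\eta\ln(1/|\epsilon|)]$, in dimensionless units. For the ergodic cavity,
$w_m=1/4\pi$ and the second line is $8/[\eta\ln(1/|\epsilon|)]$.

\section{Statistics of the light intensity}

In what follows $C$ denotes constants that depend only on $d$ and $w$, and any
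other dependence is shown by a subscript. We put $L=\ln(2+1/\kappa)$. The
condition (\ref{range}) implies $L\le\ln(2+1/\eta)$ and $\eta^2L/\kappa^2\to0$.

\subsection{Decomposition into modes}

For a real integrable function $W$, define an operator $T[W]$ on $L^2(w\,d\bk)$
by the quadratic form $\int W|h_g|^2d\br$. It is an integral of rank-one
projectors with weight $W$. Hence its trace is $\int W$, and its trace norm is at
most $\int|W|$. Expanding $\psi$ in its eigenmodes gives
\begin{equation}
\int WU\,d\br=\sum_n\tau_n(|\xi_n|^2-1),\label{modes}
\end{equation}
where $\tau_n$ are the eigenvalues and the $|\xi_n|^2$ are independent
exponential variables of mean one. For $W=\phi^2$ we order the eigenvalues as
$\tau_1\ge\tau_2\ge\dots\ge0$, so that $\tau_1\le\Lambda\|\phi\|_\kappa^2$.

A sum $X=\sum t_n(|\xi_n|^2-1)$ has variance $\sigma^2=\sum t_n^2$ and fourth
moment at most $9\sigma^4$. Moreover,
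\begin{equation}
\ln\overline{e^{\theta X}}=-\sum_n[\theta t_n+\ln(1-\theta t_n)]
\simeq\tfrac12\theta^2\sigma^2,\label{cum}
\end{equation}
where the last form holds when $\theta\max|t_n|\to0$. If the probability law is
reweighted by $e^{\theta X}$, $\theta>0$, the $|\xi_n|^2$ remain independent and
exponential, with means $1/(1-\theta t_n)$. Whenever $x_1<X<x_2$ has probability
at least $1/2$ in the reweighted law, we have
\begin{equation}
P(X>x_1)\ge\tfrac12\,\overline{e^{\theta X}}\,e^{-\theta x_2}.\label{tilt}
\end{equation}

Next we bound $\tau_1$. With a hat denoting the unitary Fourier transform,
\begin{equation}
\widehat{\phi h_g}(\bq)=\int d\bk\,w(\bk)g(\bk)\hat\phi(\bq-\bk).\label{conv}
\end{equation}
The Cauchy--Schwarz inequality, with any weight $\omega(\bp)>0$, gives
\begin{equation}
\|\phi h_g\|^2\le\|g\|_w^2\left[\sup_\bq\int\frac{w(\bk)\,d\bk}{\omega(\bq-\bk)}\right]
\int\omega|\hat\phi|^2d\bp .\label{CS}
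\end{equation}
In both dimensions
\begin{equation}
\int_{|\bk-\bq|<t}w\,d\bk\le\min\{1,Ct^2\}\label{growth}
\end{equation}
for all $\bq$ and $t$. The choice $\omega=p^2+\kappa^2$ therefore yields
\begin{equation}
\Lambda(\kappa)\le\sup_\bq\int\frac{w(\bk)\,d\bk}{|\bq-\bk|^2+\kappa^2}
\le\min\{\kappa^{-2},CL\}.\label{Lup}
\end{equation}
The choice $\omega=(p^2+\kappa^2)(1+p^2/p_0^2)$, with $p_0\ge\kappa$, yields
\begin{equation}
\|\phi h_g\|^2\le C\ln\frac{2p_0}{\kappa}\;\|g\|_w^2
\int\left(1+\frac{p^2}{p_0^2}\right)(p^2+\kappa^2)|\hat\phi|^2d\bp .\label{low}
\end{equation}
We shall also need
\begin{equation}
\|h_g\|_{L^4}\le C\|g\|_w .\label{ST}
\end{equation}
In $2d$ this follows from $|h_g|\le\|g\|_w$ and Plancherel's theorem. In $3d$ it
follows from the Stein--Tomas theorem \cite{Stein}, which states that
$A\mapsto\int_{|\bk|=1}A(\bk)e^{i\bk\cdot\br}d\bk$ is bounded from $L^2$ of the
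sphere to $L^4(\mathbb{R}^3)$. Its dual form states that restriction of the
Fourier transform to the sphere is bounded from $L^{4/3}(\mathbb{R}^3)$ to $L^2$.

\subsection{Counting the modes}

Given a profile $f$, let $f_\kappa(\br)=\kappa^{d/2-1}f(\kappa\br)$. Then
$\|f_\kappa\|_\kappa=\|f\|_H$ and $\kappa\|f_\kappa\|=\|f\|$. Let $\tau_n$ be the
eigenvalues of $T[f_\kappa^2]$. Taking $p_0=\kappa$ in (\ref{low}) shows that
$\tau_1\le C_f$ for all $\kappa$. We claim that, for $\kappa\to0$,
\begin{equation}
\kappa^2\sum_n\Xi(\tau_n)\to\langle\Xi(a_f)\rangle\label{Szego}
\end{equation}
whenever $\Xi(t)/t$ is continuous on $[0,\infty)$. This is a formula of the
Szeg\H{o} type (compare \cite{Landau}), and it has a short derivation.

Put $\tilde W(\bp)=\int f^2e^{-i\bp\cdot\br}d\br$. The kernel of $T[f_\kappa^2]$
is $\kappa^{-2}\tilde W((\bk-\bk')/\kappa)$, so that
\[
\kappa^2\Tr T^j=\kappa^{2-2j}\int\prod_{i=1}^j
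\tilde W\!\left(\frac{\bk_i-\bk_{i+1}}{\kappa}\right)w(\bk_i)\,d\bk_i,
\qquad\bk_{j+1}=\bk_1 .
\]
Fix $\bk_1=\bk$ and write $\bk_i=\bk+\kappa\bp_i$ for $i\ge2$. The product of the
$\tilde W$'s decays rapidly in $\bp_2,\dots,\bp_j$. By (\ref{growth}), the
integral over these variables is bounded uniformly in $\bk$ and $\kappa$, and
large $\bp_i$ contribute uniformly little. At each Lebesgue point $\bk$ of $w$ the
integral therefore tends to $w^{j-1}(\bk)$ times the $j$-fold convolution of
$\tilde W$ on $\Pi_\bk$, evaluated at the origin.

The restriction of $\tilde W$ to $\Pi_\bk$ is the planar Fourier transform of
$f^2$ in $2d$, and of its integral along $\bk$ in $3d$. Dominated convergence now
gives $\kappa^2\Tr T^j\to\langle a_f^j\rangle$. Since $\tau_n$ and $a_f$ are
bounded and $\kappa^2\sum\tau_n=\langle a_f\rangle=\|f\|^2$, uniform approximation
of $\Xi(t)/t$ by polynomials proves (\ref{Szego}).

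\subsection{Typical fields and rare fields}

Let $M$ be a large constant. Denote by $Q$ and $Q'$ the concentric cubes of sides
$\ell=M/\kappa$ and $(M+2)/\kappa$. We call a continuous field $\psi'$ on the
closed cube $Q'$ \textit{typical} if, for all $\phi\in H_0^1(Q')$,
\begin{equation}
\left|\int(|\psi'|^2-1)\phi^2d\br\right|\le B\,(\kappa\|\phi\|)^{1/4}\|\phi\|_\kappa^{7/4},
\qquad B=\frac{C_M\sqrt L}{\kappa}.\label{typ}
\end{equation}
Note that $\eta B\to0$. For a suitable $C_M$, the speckle is typical with
probability at least $1/2$.

To see this, put $\Phi=(-\nabla^2+\kappa^2)^{-1}U$ and
$\Theta^2=|\nabla\Phi|^2+\kappa^2\Phi^2$. The correlation function of $U$ is the
squared modulus of (\ref{corr}), so that
\[
\overline{\Theta^2}=\iint\frac{w(\bk)w(\bk')\,d\bk\,d\bk'}{|\bk-\bk'|^2+\kappa^2}\le CL .
\]
Both $\Phi$ and the components of $\nabla\Phi$ have the form (\ref{modes}). Hence
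$\overline{\Theta^4}\le CL^2$. By Markov's inequality,
$\|\Theta\|_{L^4(Q')}\le C_M\sqrt L\,\kappa^{-d/4}$ with probability at least
$1/2$. An integration by parts gives
\[
\left|\int U\phi^2\right|=\left|\int(2\phi\nabla\phi\cdot\nabla\Phi+\kappa^2\phi^2\Phi)\right|
\le2\|\Theta\|_{L^4(Q')}\|\phi\|_{L^4}\|\phi\|_\kappa .
\]
The Gagliardo--Nirenberg inequality
$\|\phi\|_{L^4}\le C\|\phi\|^{1-d/4}\|\nabla\phi\|^{d/4}$, together with
$\kappa\|\phi\|\le\|\phi\|_\kappa$, now gives (\ref{typ}).

Rare fields are controlled by the Gaussian isoperimetric inequality
\cite{Borell}. In our normalization it reads as follows. If a closed set
$\mathcal A$ of continuous fields on a closed cube has probability at least $1/2$,
then, with probability at least $1-e^{-t}$,
\begin{equation}
\psi=\psi'+h_g,\qquad\psi'\in\mathcal A,\qquad\|g\|_w^2\le t .\label{iso}
\end{equation}
The use of such a decomposition for quadratic functionals is standard
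\cite{Ledoux}. It gives the exact cost of a bright mode. It does not give the
exact collective cost, for which we shall use (\ref{cum}).

\subsection{Reduction to a box}

Put $\delta=d\pi^2/M^2$ and $b=1-2\delta$. The order of limits will always be
$\eta\to0$ first and $M\to\infty$ last. Define
\begin{equation}
X(\phi)=\pm\eta\int U\phi^2d\br,\qquad
Z=\sup\{X(\phi):\ \phi\in H_0^1(Q),\ \|\phi\|_\kappa=1\}.
\end{equation}
The quadratic form of $H-\epsilon$ is $\|\phi\|_\kappa^2-X(\phi)$. Thus $Q$ holds
a level below $\epsilon$ when $Z>1$. Inserting hard walls can only raise the
levels, so $N(\epsilon)\ge\ell^{-d}P(Z>1)$.

For the opposite bound we use the IMS localization formula \cite{CFKS}. Let
$\chi_j$ be the translates, by the lattice $(\ell/2)\mathbb{Z}^d$, of the function
equal to $\prod_i\cos(\pi r_i/\ell)$ in $Q$ and zero outside. Then
$\sum\chi_j^2=1$ and
\begin{equation}
\sum_j\|\nabla(\chi_j\phi)\|^2=\|\nabla\phi\|^2+\frac{d\pi^2}{\ell^2}\|\phi\|^2 .\label{IMS}
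\end{equation}
By the min-max principle, for any $\ell$,
\begin{equation}
N(\epsilon)\le(2/\ell)^d\;\overline{n_\ell(\epsilon+d\pi^2/\ell^2)} .\label{Nup}
\end{equation}
For $\ell=M/\kappa$ the number of levels on the right vanishes unless
$Z\ge1-\delta$. By comparison with a free particle, it never exceeds
$\ell^d(\eta\sup_Q|U|)^{d/2}$. Covering $Q$ by unit cubes, each moment of
$\sup_Q|U|$ is bounded by a constant times $(1+\ell)^d$. H\"older's inequality then
leads to
\begin{equation}
-C_ML+\ln P(Z>1)\le\ln N(\epsilon)\le C_ML+(1-\delta)\ln P(Z\ge1-\delta).\label{box}
\end{equation}
The terms $C_ML$ are negligible. Indeed, $S_c/L\to\infty$ by (\ref{range}),
$S_b/L\to\infty$ by (\ref{Lup}), and the exponent in (\ref{blue}) will be seen to
be at least $S_c$. It remains to estimate the two probabilities.

One can also use (\ref{Nup}) with $\epsilon=0$ and $\ell=\eta^{-1/2}$. Since
$\overline{\sup_Q|U|^{d/2}}\le C\ell^{d/2}$, the same counting gives
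$N(0)\le C\eta^{d/4}$. Therefore $-\ln N(\epsilon)\ge(d/4)\ln(1/\eta)-C$ at all
negative energies. This contradicts (\ref{red}) and (\ref{blue}) at
$|\epsilon|=c\,\eta^2\ln(1/\eta)$ when $c$ is small, so the restriction
(\ref{range}) is needed.

\section{Binding by a single mode}

In this section we derive (\ref{Lam}). The limit $\kappa\to\infty$ is immediate.
Take $g=1$, so that $h_g(0)=1$, and $\phi(\br)=f(\sqrt\kappa\,\br)$. Then
$\|\phi h_g\|^2/\|\phi\|_\kappa^2\simeq\kappa^{-2}$, which matches (\ref{Lup}).

For $\kappa\to0$ we use the usual trial function for a shallow planar well. Let
$u(\bx)=1$ for $x\le\rho_0$, let $u=\ln(1/\kappa x)/\ln(1/\kappa\rho_0)$ for
$\rho_0<x<1/\kappa$, and let $u=0$ beyond. Then
\begin{equation}
\int|\nabla u|^2d^2x=\frac{2\pi}{\ln(1/\kappa\rho_0)},\qquad
\kappa^2\int u^2d^2x\le\frac{C}{\ln^2(1/\kappa\rho_0)} .\label{u}
\end{equation}
Below, $\alpha>0$ is an arbitrarily small number.

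\subsection{$d=2$}

The integral of $1/(|\bq-\bk|^2+\kappa^2)$ over the unit disc is largest at
$\bq=0$. Hence (\ref{Lup}) gives $\Lambda\le\pi w_m\ln(1+\kappa^{-2})$.

For the lower bound, take a normalized $g$ supported where $w>w_m-\alpha$. Then
$\|h_g\|^2=(2\pi)^2\int w^2|g|^2\ge(2\pi)^2(w_m-\alpha)$. A disc of sufficiently
large fixed radius $\rho_0$ contains at least $(2\pi)^2(w_m-2\alpha)$ of this
integral. With $\phi=u$, Eq.~(\ref{u}) gives
$\Lambda\ge[2\pi(w_m-2\alpha)-o(1)]\ln(1/\kappa)$. The two bounds prove
(\ref{Lam}).

\subsection{$d=3$}

Choose a Lebesgue point of $w$ at which $w=w_0>w_m-\alpha$, and direct the $z$-axis
along it. Let $g=(\pi w_0\kappa)^{-1/2}$ on the cap $k_\perp<\sqrt\kappa$ around
this point, and $g=0$ elsewhere. Then $\|g\|_w\to1$. Put $\bx={\bf y}/\sqrt\kappa$
for the transverse position and $z=\zeta/\kappa$. By Plancherel's theorem,
\[
\kappa^{-1/2}e^{-iz}h_g\to\sqrt{\frac{w_0}{\pi}}\int_{p<1}d^2p\;
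e^{i\bp\cdot{\bf y}-i\zeta p^2/2}
\]
in $L^2(d^2y)$, uniformly for $|\zeta|\le1$. The limiting functions have squared
norm $(2\pi)^2w_0$ and form a compact family in $L^2$. Consequently there is a
constant $y_0$ such that, for small $\kappa$ and all $|z|\le1/\kappa$,
\[
\int_{x<y_0/\sqrt\kappa}|h_g|^2d^2x\ge(2\pi)^2(w_0-\alpha).
\]
Take $\phi=u(\bx)\cos(\pi\kappa z/2)$ for $|z|\le1/\kappa$ and $\phi=0$ beyond, with
$\rho_0=y_0/\sqrt\kappa$. Then $\|\phi h_g\|^2\ge(2\pi)^2(w_0-\alpha)/\kappa$, while
(\ref{u}) gives $\|\phi\|_\kappa^2\simeq4\pi/[\kappa\ln(1/\kappa)]$. Thus
\begin{equation}
\Lambda\ge[\pi(w_m-2\alpha)-o(1)]\ln(1/\kappa).\label{L3low}
\end{equation}

The bound (\ref{Lup}) is larger than this by a factor of two, because it ignores
diffraction. To improve it, let $\|g\|_w=\|\phi\|_\kappa=1$ and let
$t=\bigl||\bq|-1\bigr|$ be the distance from $\bq$ to the unit sphere. For $t\le1/2$
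split the integral (\ref{conv}) as $A_1+A_2$, where $A_1$ comes from
$|\bq-\bk|^2\le t$ and $A_2$ from the rest. For $t>1/2$ assign the whole integral
to $A_1$.

We bound $A_1$ by the Cauchy--Schwarz inequality, as in (\ref{CS}), but with the
restricted domain of $\bk$. For $t>1/2$ the square bracket in (\ref{CS}) is at most
$4$. For $t\le1/2$ use the variable $y=|\bq-\bk|^2\ge t^2$, for which the element
of area is $\pi\,dy/|\bq|$. The bracket is then at most
\[
\frac{\pi w_m}{|\bq|}\ln\frac{t+\kappa^2}{t^2+\kappa^2}
\le\pi w_m(1+2t)\ln\left(1+\frac{t}{t^2+\kappa^2}\right)
\le\pi w_m\left[\ln\left(1+\frac1{2\kappa}\right)+2\right].
\]
Hence $\|A_1\|^2\le\pi w_m\ln(1/\kappa)+C$ for $\kappa<1$.

On each of the spheres $|\bq|=1\pm t$, the function $A_2$ coincides with the
Fourier transform of $\phi_th_g$, where $\phi_t$ retains only the components of
$\phi$ with $p^2>t$. The radii lie between $1/2$ and $3/2$, so the dual
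Stein--Tomas inequality holds on all these spheres with one constant. Together with
H\"older's inequality and (\ref{ST}), it gives
\[
\int_{|\bq|=1\pm t}|A_2|^2\le C\|\phi_th_g\|_{L^{4/3}}^2
\le C\|\phi_t\|^2\|h_g\|_{L^4}^2\le C\|\phi_t\|^2 .
\]
Integrating over $t$,
\[
\|A_2\|^2\le C\int_0^{1/2}dt\int_{p^2>t}|\hat\phi|^2d\bp\le C\|\nabla\phi\|^2\le C .
\]
We conclude that $\sqrt\Lambda\le[\pi w_m\ln(1/\kappa)+C]^{1/2}+C$, which matches
(\ref{L3low}). This completes the derivation of (ii).

\section{Red-detuned speckle}

Put $S=\min\{S_c,S_b\}$. By passing to subsequences, we may treat separately the
cases distinguished below.

\subsection{Lower bounds on the density of states}

\textit{The bright mode.} Take $\phi$ and a normalized $g$ with
$\|\phi h_g\|^2\ge(1-\delta)\Lambda\|\phi\|_\kappa^2$. By (\ref{IMS}), one of the
pieces $\chi_j\phi$ satisfies the same inequality with $b$ in place of $1-\delta$.
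Translations do not change $\|g\|_w$. We thus obtain $\phi\in H_0^1(Q)$ with
$\|\phi\|_\kappa=1$ and $\tau_1\ge b\Lambda$.

In $X(\phi)=\eta\sum\tau_n(|\xi_n|^2-1)$, the sum of the terms with $n\ge2$ has
zero mean. Its variance is at most
$\eta^2\tau_1\|\phi\|^2\le C\eta^2L/\kappa^2\to0$. This sum therefore exceeds
$-\delta$ with probability at least $1/2$, independently of $\xi_1$. Requiring the
first term to exceed $1+\delta$, we find
\begin{equation}
P(Z>1)\ge\tfrac12\exp\left[-1-(1+\delta)S_b/b\right].\label{lowb}
\end{equation}

\textit{The collective fluctuation.} This bound is needed only when $S_c\le S_b$,
i.e.\ $\kappa^2\Lambda\le G\eta/2$. The product $\kappa^2\Lambda(\kappa)$ is positive
and nondecreasing, so in this case $\kappa\to0$. Then $\Lambda\to\infty$, and hence
$\kappa^2/\eta\to0$.

Take $f$ with $\|f\|_H=1$ and $\langle a_f^2\rangle\ge(1-\alpha)G/4$, and take $M$ so
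large that $f_\kappa$ is supported in $Q$. By (\ref{Szego}), the variance of
$X(f_\kappa)$ is $\sigma^2\simeq\eta^2\langle a_f^2\rangle/\kappa^2\to0$. Reweight
the law with $\theta=u/\sigma^2$, where $u>1$ is fixed. Since
$\theta\eta\tau_1\le C_f\,u\,\kappa^2/\eta\to0$, the reweighted mean of $X$ tends to
$u$ and the variance tends to zero. Now apply (\ref{cum}) and (\ref{tilt}), with
$x_1=1$ and $x_2=2u-1$, and then let $u\to1$. The result is
\begin{equation}
\ln P(Z>1)\ge-\frac{1+o(1)}{2\sigma^2}\ge-\frac{1+o(1)}{1-\alpha}\,S_c .\label{lowc}
\end{equation}
Equations (\ref{box}), (\ref{lowb}) and (\ref{lowc}) give
$\ln N\ge-[1+o(1)]S$.

\subsection{Upper bound for $\kappa^2\ge\eta^{1/2}$}

Apply (\ref{iso}) to the set of typical fields, with $t=bS$, and write $h=h_g$. For
$\|\phi\|_\kappa=1$ we have $\eta\|\phi\psi'\|^2\le\eta/\kappa^2+\eta B\to0$, and
$\eta\|\phi h\|^2\le\eta\Lambda bS\le b$. Therefore
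\[
X(\phi)\le\eta\left(\|\phi\psi'\|+\|\phi h\|\right)^2\le b+o(1),
\]
uniformly in $\phi$. It follows that $P(Z\ge1-\delta)\le e^{-bS}$ for small $\eta$.

\subsection{Upper bound for $\kappa^2<\eta^{1/2}$}

Here the two mechanisms compete. We separate them by splitting the wave function
into a smooth part, which feels the collective fluctuation, and a remainder, which
feels the bright mode. The argument uses only the following properties:
\begin{equation}
\kappa\to0,\qquad S\le S_c,\qquad\eta S\to0,\qquad\eta\Lambda S\le1 .\label{props}
\end{equation}
The third follows from the fourth, because $\Lambda\to\infty$. The second implies
$\eta\sqrt S\le C\kappa$. Note also that $\kappa^2B\to0$.

Fix a smooth even function $\rho\ge0$, supported in the unit ball, with unit
integral and a nonnegative Fourier transform. Let $R\ge2$ be a large constant. For
$\phi\in H_0^1(Q)$ with $\|\phi\|_\kappa=1$, define
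\[
u_j=\rho_j*\phi,\qquad\rho_j(\br)=p_j^d\rho(p_j\br),\qquad p_j=2^jR\kappa,
\qquad j=0,1,\dots
\]
The $u_j$ belong to $H_0^1(Q')$ and converge to $\phi$. Convolution with $\rho_j$
multiplies $\hat\phi$ by a number in $[0,1]$ that differs from one by at most
$p/p_j$. Hence
\begin{gather}
\|u_0\|_\kappa^2+\|\phi-u_0\|_\kappa^2\le1,\label{split}\\
\|u_j-u_{j-1}\|_\kappa\le1,\qquad\kappa\|u_j-u_{j-1}\|\le3\cdot2^{-j}/R .\label{diff}
\end{gather}

After rescaling by $\kappa$, the possible functions $u_0$ form a set that is
independent of $\kappa$ and precompact in $H^1$. Choose in this set a finite
$(1/R)$-net $f^{(1)},\dots,f^{(n)}$, where $n$ depends only on $M$ and $R$. For every
$\phi$ there is then a function $v=f^{(i)}_\kappa$ with $\|u_0-v\|_\kappa\le1/R$.

We first bound $X$ on the net. For a nonzero net point $f$, Eqs.~(\ref{Szego}) and
(\ref{GN}) show that the variance of $X(f_\kappa)$ is at most
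$[1+o(1)]\|f\|_H^4/2S$. Take $\theta=2bS/\|f\|_H^2$, for which
$\theta\eta\tau_1\to0$ by (\ref{props}). The exponential Markov inequality and
(\ref{cum}) give
\[
P\left(X(f_\kappa)>b\|f\|_H^2\right)\le\exp\{-[b^2-o(1)]S\}.
\]
Thus, outside an event of probability
\begin{equation}
n\exp\{-[b^2-o(1)]S\}+e^{-bS},\label{bad}
\end{equation}
two statements hold. First, $X(v)\le b\|v\|_\kappa^2$ for all net points. Second,
$\psi=\psi'+h$, with $\psi'$ typical and $h=h_g$, $\|g\|_w^2\le bS$. We show that
they imply $Z<1-\delta$. All estimates below are uniform in $\phi$.

Write
\[
U=(|\psi'|^2-1)+2\,{\rm Re}(h^*\psi')+|h|^2,
\]
and consider the three contributions to $X(\phi)-X(v)$. By (\ref{typ}), the first
is at most $2\eta B\to0$.

For the second, (\ref{low}) with $p_j$ in place of $p_0$ gives
\begin{equation}
\|u_jh\|^2\le C(j+1)S\ln R,\qquad\|vh\|^2\le CS\ln R .\label{uh}
\end{equation}
Equations (\ref{typ}) and (\ref{diff}) give
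\begin{align*}
\kappa\|(u_j-u_{j-1})\psi'\|&\le3\cdot2^{-j}/R+2(\kappa^2B)^{1/2}\,2^{-j/8},\\
\kappa\|(u_0-v)\psi'\|&\le1/R+(\kappa^2B)^{1/2}.
\end{align*}
Now expand
\[
\phi^2-v^2=(u_0-v)(u_0+v)+\sum_{j\ge1}(u_j-u_{j-1})(u_j+u_{j-1}).
\]
In each term apply the Cauchy--Schwarz inequality, pairing the difference with
$\psi'$ and the sum with $h$. The series over $j$ converges, and we obtain
\begin{equation}
2\eta\left|\int h^*\psi'(\phi^2-v^2)\right|
\le C\,\frac{\eta\sqrt S}{\kappa}\sqrt{\ln R}\left[\frac1R+o(1)\right]
\le C\,\frac{\sqrt{\ln R}}{R}+o(1).\label{cross}
\end{equation}

The third contribution is at most $\eta\|\phi h\|^2$. By (\ref{uh}) and
$\eta S\to0$, the smooth part gives $\eta\|u_0h\|^2\to0$. The remainder satisfies
$\eta\|(\phi-u_0)h\|^2\le\eta\Lambda bS\|\phi-u_0\|_\kappa^2$. Therefore
\begin{equation}
\eta\int|h|^2(\phi^2-v^2)\le b\|\phi-u_0\|_\kappa^2+o(1).\label{third}
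\end{equation}

Finally, $X(v)\le b\|v\|_\kappa^2\le b\|u_0\|_\kappa^2+3/R$. Adding the contributions
and using (\ref{split}),
\[
X(\phi)\le b\left(\|u_0\|_\kappa^2+\|\phi-u_0\|_\kappa^2\right)
+C\frac{\sqrt{\ln R}}{R}+o(1)\le b+C\frac{\sqrt{\ln R}}{R}+o(1).
\]
For large $R$ the right side is below $1-\delta$. Hence $P(Z\ge1-\delta)$ is bounded
by (\ref{bad}). Substituting into (\ref{box}) and letting $M\to\infty$ gives
$\ln N\le-[1-o(1)]S$, which completes the derivation of (i).

The inequality (\ref{split}) explains why (\ref{red}) is a minimum of two terms. The
two mechanisms act on different parts of the wave function, so a combination of them
gains nothing.

\section{Blue-detuned speckle}

We begin with the properties of $F$. Let $\|f\|=\|\nabla f\|=1$. The function
$\Psi_f$ is smooth and strictly convex, with $\Psi_f(0)=\Psi_f'(0)=0$,
$\Psi_f''(0)=\langle a_f^2\rangle$ and $\Psi_f'(\infty)=1$. Thus $I_f(u)$ is finite
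for $u<1$, and $I_f(u)\simeq u^2/2\langle a_f^2\rangle$ for $u\to0$. It is infinite
for $u\ge1$, since $\langle\ln(1+\theta a_f)\rangle$ is unbounded.

The inequality $x-\ln(1+x)\le x^2/2$ gives $I_f(u)\ge u^2/2G$. It follows that
$F(s)\ge2s/G$ and $F(s)\ge s^2/[2G(1-s)]$. The choice $u=2s$, with a nearly optimal
$f$, shows that $F(s)\simeq2s/G$ for $s\to0$. Moreover, $1/F(s)$ is a supremum of
the convex functions $\max\{u-s,0\}/I_f(u)$. It is positive and finite on $(0,1)$, so
$F$ is continuous.

A second form of $F$ will be useful. Any profile with $\|f\|_H=1$ can be written as
$f(\br)=(1+\beta^2)^{-1/2}\beta^{d/2}f_0(\beta\br)$, with
$\|f_0\|=\|\nabla f_0\|=1$. A change of variables gives
$I_f(s)=\beta^{-2}I_{f_0}(u)$, where $u=s(1+\beta^2)$. Therefore
\begin{equation}
J(s)\equiv\inf_{\|f\|_H=1}I_f(s)=sF(s).\label{J}
\end{equation}

Put $s=|\epsilon|/\eta$. Since $N$ is monotone and $F$ is continuous, it suffices to
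prove (\ref{blue}) in two cases: $s\to0$ and $s$ fixed.

\subsection{$|\epsilon|\ll\eta$}

We must show that $-\ln N\simeq S_c$. The derivation of (\ref{lowc}) used only
$\kappa^2/\eta\to0$, and it applies to either sign of the detuning.

For the upper bound, repeat Sec.~5.3 with $S=S_c$. The first three properties in
(\ref{props}) hold. The fourth was otherwise needed only for (\ref{third}). That term
now enters with the opposite sign, and
\[
-\eta\int|h|^2(\phi^2-v^2)\le\eta\|vh\|^2\le C\eta S\ln R\to0 .
\]
The rest of the argument is unchanged. The Gaussian tail thus extends to all
$|\epsilon|\ll\eta$, beyond the point where it ends for red detuning.

\subsection{$|\epsilon|\sim\eta$}

Now $s$ is fixed, $\kappa^2=s\eta$, and the claim is $-\kappa^2\ln N\to J(s)$. Define
\[
Y_f=sX(f_\kappa)=\|f\|^2-\kappa^2\|f_\kappa\psi\|^2 .
\]
By (\ref{cum}) and (\ref{Szego}), for $\theta\ge0$,
\begin{equation}
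\kappa^2\ln\overline{e^{\theta Y_f/\kappa^2}}
=\kappa^2\sum_n[\theta\tau_n-\ln(1+\theta\tau_n)]
\equiv\Psi_f^\kappa(\theta)\to\Psi_f(\theta).\label{Psik}
\end{equation}

For the lower bound take $\|f\|_H=1$ with $I_f(s)$ close to $J(s)$, so that
$s<\|f\|^2$, and take $M$ so large that $f_\kappa$ is supported in $Q$. For $u$
slightly above $s$ choose $\theta$ with $\Psi_f'(\theta)=u$, and reweight the law by
$e^{\theta Y_f/\kappa^2}$. The mean of $Y_f$ becomes
$\kappa^2\sum\theta\tau_n^2/(1+\theta\tau_n)$, which tends to $u$ by (\ref{Szego}).
Its variance is at most $\kappa^4\sum\tau_n^2\to0$. Then (\ref{tilt}) gives
\[
\kappa^2\ln P(Z>1)\ge\kappa^2\ln P(Y_f>s)\ge\Psi_f(\theta)-\theta(2u-s)-o(1).
\]
As $u\to s$ the right side tends to $-I_f(s)$, as required.

For the upper bound a finite net is no longer enough, because a wave function can
lower its energy by avoiding narrow bright regions. We use a net that is refined as
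$\kappa\to0$. Let $\mathcal F$ be the set of profiles with $\|f\|_H=1$ supported
inside the cube of side $M$. The Birman--Solomyak theorem \cite{BS} states that, for
$d\le3$, the unit ball of $H^1$ of a cube can be covered by $\exp(C_M\gamma^{-d})$
balls of radius $\gamma$ in $L^4$. Take $\gamma=\kappa^{(5-d)/4}$. In both dimensions
this gives a net in $\mathcal F$ with at most $\exp(C_M\kappa^{-3/2})$ points. Every
$f\in\mathcal F$ has a net point $f'$ with
\[
\|f_\kappa-f'_\kappa\|_{L^4}\le\kappa^{1/4},\qquad\|f-f'\|\le C_M\kappa^{(5-d)/4}.
\]

Since $\overline{|\psi|^4}=2$, the set of fields with
$\int_Q|\psi'|^4\le4\ell^d$ has probability at least $1/2$. Apply (\ref{iso}) to this
set, with $t=J(s)/\kappa^2$, and use (\ref{ST}). Outside an event of probability
$e^{-J(s)/\kappa^2}$ we obtain $\|\psi\|_{L^4(Q)}\le C_{M,s}/\kappa$, and therefore
\[
\kappa\|(f_\kappa-f'_\kappa)\psi\|\le C_{M,s}\,\kappa^{1/4}.
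\]
If in addition $Z\ge1-\delta$, then $Y_f\ge(1-2\delta)s$ for some $f\in\mathcal F$.
For this $f$ we have $\kappa\|f_\kappa\psi\|\le1$. Hence, for small $\kappa$, the
corresponding net point satisfies $Y_{f'}\ge s_1\equiv(1-3\delta)s$.

It remains to bound the probability of this event uniformly over $\mathcal F$. The
derivative of $\theta t-\ln(1+\theta t)$ with respect to $t$ lies between $0$ and
$\theta$. The trace norm bound of Sec.~3.1 therefore gives
\[
|\Psi_f^\kappa(\theta)-\Psi_{f'}^\kappa(\theta)|\le\theta\int|f^2-f'^2|\,d\br ,
\]
and the same holds for $\Psi_f$. Both functions are also Lipschitz in $\theta$, with
constant one. Since $\mathcal F$ is precompact in $L^2$, the convergence in
(\ref{Psik}) is uniform for $f\in\mathcal F$ and bounded $\theta$.

Bounded values of $\theta$ suffice. Put $s_2=(1-4\delta)s$ and
$\theta_0=J(s_2)/(s_1-s_2)$. The concave function $\theta s_2-\Psi_f(\theta)$
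vanishes at $\theta=0$, and its supremum is at least $J(s_2)$. If it is negative at
$\theta_0$, this supremum is reached on $[0,\theta_0]$. Otherwise
$\theta_0s_1-\Psi_f(\theta_0)\ge\theta_0(s_1-s_2)=J(s_2)$. In either case
\[
\max_{0\le\theta\le\theta_0}[\theta s_1-\Psi_f(\theta)]\ge J(s_2).
\]
The exponential Markov inequality, summed over the net, now gives
\[
P(Z\ge1-\delta)\le e^{-J(s)/\kappa^2}
+\exp\left[C_M\kappa^{-3/2}-\frac{J(s_2)-o(1)}{\kappa^2}\right].
\]
Substituting into (\ref{box}), letting $M\to\infty$ and using the continuity of $J$,
we arrive at (iii).

For a uniformly filled disc,
$\langle\ln(1+\theta a_f)\rangle=(4\pi)^{-1}\int\ln(1+4\pi\theta f^2)\,d\br$. This is
the local logarithmic term of the replica action in \cite{FF}, so our result justifies
that form of the action for a weak $2d$ speckle, with definite coefficients. For a
monochromatic $3d$ speckle the functional is different. The logarithm contains the
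integral of $f^2$ along a whole light ray, and it is not local.

\section{Conclusions}

The Lifshitz tail of a weak speckle has been determined in two and three dimensions.
Near its beginning the tail is a simple exponential, with the energy scale
$GV_0^2/2E_0$, and it does not depend on the sign of the detuning. In $2d$ this
confirms (\ref{old}) there and fixes its coefficient. In $3d$ it changes the power of
$|\epsilon|$ from $1/2$ to $1$.

The two detunings part at $E_*\sim V_0/\ln(E_0/V_0)$. For blue detuning the tail
continues as the scaling function (\ref{F}). For red detuning it becomes nearly flat,
up to $|\epsilon|\sim E_0$. In this interval the averaging argument behind (\ref{old})
fails, although the atom does extend over many grains, because one bright mode is
cheaper than any collective fluctuation. The exponent there depends on the aperture
only through its brightest direction, $w_m$.

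Several questions remain open here. We have found the leading term of
$\ln N(\epsilon)$, but not the prefactor. The logarithmic form of $\Lambda$ is
approached slowly, so at realistic values of $\eta$ it is better to use (\ref{red})
with the full function $\Lambda(\kappa)$. The extreme bottom of the blue-detuned
spectrum, $|\epsilon|/V_0\to1$, is not covered, and neither is the region
$|\epsilon|\lesssim(V_0^2/E_0)\ln(E_0/V_0)$, where the mobility edge is expected to
lie. It would also be interesting to see how the flat tail affects the fragmented
condensate, whose properties at low density are governed by the number of deep states.

\end{document}
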